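\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\compl}{\stackrel{c}{\hookrightarrow}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customtheorem}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
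\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\begin{document}

\title{Lipschitz spaces over thin sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 3$. Aliaga proved that $\mathrm{Lip}_0(M)$ is isomorphic to $\mathrm{Lip}_0(\mathbb{R}^n)$ whenever $M\subset\mathbb{R}^n$ is not porous, that is, has Assouad dimension $n$. We show that every such $M$ has a subset $N$ of Assouad dimension $1$ such that the same conclusion holds for $N$ and for all of its supersets in $\mathbb{R}^n$. The covering numbers of $N$ exceed those of a line by at most one logarithmic factor, and the dimension $1$ cannot be lowered. The result follows from a criterion that is valid in every separable metric space.
\end{abstract}

\maketitle

\section{Introduction}

Given a metric space $M$ with a base point $0$, write $\Lip_0(M)$ for the Banach space of Lipschitz functions $M\to\RR$ that vanish at $0$, normed by the best Lipschitz constant $\|\cdot\|_L$. The point evaluations generate a predual of this space, the \emph{Lipschitz-free space} $\F(M)$. Background on both can be found in \cite{Weaver}.

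This paper is about how small a set $M\subset\RR^n$ can be if $\Lip_0(M)$ is to be isomorphic to $\Lip_0(\RR^n)$. The two spaces are isomorphic when $M$ has an interior point, by work of Kaufmann \cite{Kaufmann}, and when $M$ is a net, by work of Candido, C\'uth and Doucha \cite{CCD}. Both facts are covered by a theorem of Aliaga \cite[Theorem 3.7]{Aliaga}: it suffices that $M$ is not porous. Here $M$ is \emph{porous} if, for some $\lambda>0$, each ball of any radius $r$ contains a ball of radius $\lambda r$ that misses $M$. Aliaga later showed that the free space over a non-porous set contains a complemented copy of $\F(\ZZ^n)$ \cite{AliagaFree}. The survey \cite{AliagaSurvey} gives an account of the subject.

The non-porous subsets of $\RR^n$ are exactly those of Assouad dimension $n$ \cite[Theorem 5.2]{Luukkainen}, so all these results require $M$ to have full dimension. Whether this is necessary was asked, for the plane, in \cite[Question 4]{Aliaga}. At the other end of the scale, Kania and K\k{a}kol \cite{KK} found a compact planar set of Assouad dimension $1$ whose Lipschitz space is not isomorphic to $\ell_\infty$.

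We show that for $n\geq 3$ the dimension can be brought down from $n$ to $1$. Call a set \emph{thin} if there is a constant $C$ such that, for all $0<r\leq R$, each of its balls of radius $R$ can be covered by
$$
C\,\frac{R}{r}\,\log\frac{2R}{r}
$$
balls of radius $r$. Thin sets have Assouad dimension at most $1$, so they are porous in $\RR^n$ for $n\geq 2$.

\begin{customtheorem}{\ref{th:main}}
Let $n\geq 3$ and let $M\subset\RR^n$ be non-porous. Then $M$ has a countable thin subset $N$ such that $\Lip_0(M')$ is isomorphic to $\Lip_0(\RR^n)$ whenever $N\subset M'\subset\RR^n$. No set of Assouad dimension less than $1$ has a Lipschitz space isomorphic to $\Lip_0(\RR^n)$.
\end{customtheorem}

In particular, the converse of Aliaga's theorem fails in every dimension $n\geq 3$. The case $n=2$ is not settled here. Theorem \ref{th:main} comes from a criterion that needs no ambient space. We say that $M$ \emph{finitely contains} a metric space $K$ if the finite subsets of $K$ admit bi-Lipschitz embeddings into $M$ with uniformly bounded distortion.

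\begin{customtheorem}{\ref{th:criterion}}
There is a countable, compact, thin set $K\subset\RR^3$ with the following property. If a separable metric space $M$ finitely contains $K$, then, for every $n\geq 3$, $\Lip_0(M)$ is isomorphic to $\Lip_0(\RR^n)$ and $\F(M)$ contains a complemented copy of $\F(\ZZ^n)$. Moreover, $\F(K)$ is isomorphic to $\F(\ZZ^n)$.
\end{customtheorem}

The main task is to complement the Lipschitz space of an arbitrary finite metric space, with a uniform constant, in that of a finite thin subset of $\ZZ^3$. The argument goes as follows.
\begin{itemize}
\item We work with intermediate objects in which points carry labels, and only points with compatible labels are subject to the Lipschitz condition (Definition \ref{def:system}).
\item We take a configuration of parallel segments, called wires, and repeatedly replace each short piece of wire with a small copy of the whole. On the average copy, every Lipschitz function is nearly affine along the wires (Proposition \ref{pr:iteration}).
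\item Wires can therefore carry values over long distances. This lets us encode any finite metric space with one coordinate and labels made of two words (Lemma \ref{lm:first}), and then exchange each word for a further coordinate (Lemma \ref{lm:next}).
\item A binary search, stored in the labels, ensures that few wires are present at any given value of the last coordinate. This is what makes the final set thin.
\end{itemize}

Several ingredients have earlier sources. Recursive replacement of edges and differentiation along random paths are familiar from Laakso-type spaces and coarse differentiation \cite{Laakso,LR,CK}. Andoni, Naor and Neiman \cite{ANN} routed arbitrary graphs along wires in $\RR^3$ to study Wasserstein spaces of exponent $p>1$. They left open the case $p=1$, which corresponds to free spaces. The universal $\ell_\infty$-sum that we use is modelled on Johnson's \cite{Johnson}, and the passage from finite to infinite sets follows \cite{CCD,Aliaga,AliagaFree}.

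Section \ref{sec:thin} collects the counting lemmas and proves the lower bound on the dimension. Section \ref{sec:finite} contains the finite construction, and Section \ref{sec:main} derives the theorems from it. Open questions are listed in Section \ref{sec:questions}.

\subsection*{Notation}

The space $\RR^d$ carries the supremum norm $|\cdot|$, logarithms are in base $2$, and $\#A$ is the cardinality of $A$. For Banach spaces, $X\sim Y$ means that they are isomorphic. We write $X\compl_C Y$ if there are operators $U:X\to Y$ and $Q:Y\to X$ with $QU=\mathrm{id}$ and $\|U\|\|Q\|\leq C$, and $X\compl Y$ if this holds for some $C$. We use Pe\l czy\'nski's decomposition method \cite[Theorem 2.2.3]{AlbiacKalton}: spaces $X,Y$ with $X\compl Y\compl X$ are isomorphic as soon as $X$ is isomorphic to its countable $\ell_1$-sum or $\ell_\infty$-sum. Rescaling a metric or moving its base point does not change the isometry class of the Lipschitz space or of the free space.

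\section{Thin sets and sparse sets}
\label{sec:thin}

It is convenient to count separated sets instead of coverings.

\begin{definition}
Let $0<r\leq R$. An \emph{$(R,r)$-set} is a set of diameter at most $R$ whose distinct points are at distance at least $r$. Let $\kappa\geq 2$. A set $A$ is \emph{$\kappa$-sparse} if every $(R,r)$-set $B\subset A$ satisfies $\#B\leq\kappa\log(2R/r)$. It is \emph{$\kappa$-thin} if every such $B$ satisfies $\#B\leq\kappa(R/r)\log(2R/r)$.
\end{definition}

A set is thin in the sense of the introduction if and only if it is $\kappa$-thin for some $\kappa$. Both properties pass to subsets and rescalings. They also pass to bi-Lipschitz images, with a constant that depends only on $\kappa$ and the distortion. The \emph{Assouad dimension} of $A$ is the infimum of those $\theta$ for which all $(R,r)$-sets in $A$ have $O((R/r)^\theta)$ points.

We need two ways of forming unions.

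\begin{lemma}\label{lm:far}
If $A,A'\subset\RR^d$ are finite and $\kappa$-sparse, then so is $A\cup(A'+x)$ whenever $|x|$ is large enough.
\end{lemma}

\begin{proof}
We only have to consider $(R,r)$-sets that have at least three points and intersect both parts. For these, $r\leq\max\{\diam A,\diam A'\}$ and $R\geq|x|-\diam(A\cup A')$. Thus $\kappa\log(2R/r)\geq\#A+\#A'$ when $|x|$ is large.
\end{proof}

\begin{lemma}\label{lm:annuli}
Let $x_0\in\RR^d$, and let $\rho_i>0$ be numbers any two of which differ by a factor of at least $4$. If $A_i\subset\{x:\rho_i\leq|x-x_0|\leq 2\rho_i\}$ are $\kappa$-thin, then $\{x_0\}\cup\bigcup_i A_i$ is $12\kappa$-thin.
\end{lemma}

\begin{proof}
Let $B$ be an $(R,r)$-set in the union. The set $A_i$ is at distance at least $\rho_i/2$ from the rest of the union. So if $B$ intersects some $A_i$ with $\rho_i>2R$, then $B\subset A_i$ and we are done. Assume otherwise. The point $x_0$ and the sets $A_i$ with $4\rho_i<r$ contain at most one point of $B$ between them. Each remaining $A_i$ contains at most $\kappa(4\rho_i/r)\log(2R/r)$ points of $B$, and the corresponding numbers $4\rho_i$ add up to less than $11R$.
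\end{proof}

The following known fact gives the lower bound on the dimension.

\begin{proposition}\label{pr:lower}
If $M$ is infinite and has Assouad dimension less than $1$, then $\Lip_0(M)\sim\ell_\infty$.
\end{proposition}

\begin{proof}
Suppose that all $(R,r)$-sets in $M$ have at most $C(R/r)^\theta$ points, where $\theta<1$, and fix an integer $q>C(4q)^\theta$. Let $x\neq y$ and $\varepsilon=d(x,y)/2q$. A chain from $x$ to $y$ with steps of length at most $\varepsilon$ would contain, for each $0\leq i<q$, a point whose distance to $x$ lies in $[2i\varepsilon,(2i+1)\varepsilon]$. These $q$ points would form a $(4q\varepsilon,\varepsilon)$-set, which is impossible. Hence the infimum, over all chains from $x$ to $y$, of the longest step is an ultrametric that lies between $d/2q$ and $d$. The space $M$ is separable, and the free space over an infinite separable ultrametric space is isomorphic to $\ell_1$ \cite{CD}.
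\end{proof}

\section{The finite construction}
\label{sec:finite}

The goal of this section is the following statement.

\begin{proposition}\label{pr:finite}
There are absolute constants $C$ and $\kappa$ such that, for every finite metric space $F$, some finite $\kappa$-thin set $N\subset\ZZ^3$ satisfies $\Lip_0(F)\compl_C\Lip_0(N)$.
\end{proposition}

\subsection{Systems and patterns}

A \emph{word} is a finite string of letters from an infinite alphabet, and $\varnothing$ is the empty word. We write $\alpha\preceq\beta$ if $\alpha$ is a prefix of $\beta$. Two words are \emph{comparable} if one is a prefix of the other.

A \emph{label} is a $k$-tuple of words. Labels are concatenated word by word, and one label \emph{extends} another if this is so for each of their words. Two labelled objects \emph{meet} if their $i$-th words are comparable for every $i$. Note that objects that meet still do so after their words are replaced with prefixes.

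\begin{definition}\label{def:system}
A \emph{$(d,k)$-system} is a finite set $V$, with at least two points, in which each $p$ has a position $\pi(p)\in\ZZ^d$ and a label $a(p)=(a_1(p),\ldots,a_k(p))$. We require that distinct points that meet have distinct positions, and that there is a base point $o$ with position $0$ and with all words empty. For $f:V\to\RR$ put
$$
\|f\|_V=\max\left\{\frac{|f(p)-f(q)|}{|\pi(p)-\pi(q)|}\,:\,p\neq q,\ p\text{ meets }q\right\}.
$$
This is a norm on the space $\Lip_0(V)$ of functions that vanish at $o$. If $k\geq1$, the \emph{sheets} of $V$ are the sets $S_\omega=\{\pi(p):a_k(p)\preceq\omega\}$, where $\omega$ is a word. We call the system \emph{$\kappa$-sparse} if all its sheets are $\kappa$-sparse.
\end{definition}

When $k=0$ all points meet, so a $(d,0)$-system is just a finite subset of $\ZZ^d$ with its usual Lipschitz space.

We write points of $\RR^{d+1}=\RR^d\times\RR$ as $(z,s)$, and call $z$ the \emph{transversal part} and $s$ the \emph{time}. The case $d=0$ is allowed.

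\begin{definition}
A \emph{pattern} of length $L\geq 2$ is a $(d+1,k)$-system $P$, together with a finite set of \emph{wires}, subject to the following conditions.
\begin{enumerate}[label={\upshape(P\arabic*)}]
\item $P$ has two \emph{ends} $o^-$ (the base point) and $o^+$, with positions $(0,0)$ and $(0,L)$ and with all words empty. Every other point has a position $(z,s)$ with $0<s<L$ and
$$
4|z|\leq\tau(s):=\min\{s,L-s\}.
$$
\item A wire $e$ is an open segment of length $|e|>0$, parallel to the time axis, that goes from a point $e^-\in P$ to a later point $e^+\in P$. It has a label that extends those of $e^-$ and $e^+$.
\item Call points and wires \emph{items}. Distinct items that meet are disjoint as subsets of $\RR^{d+1}$.
\end{enumerate}
\end{definition}

A function $f:P\to\RR$ is \emph{flat} if $f(o^\pm)=0$ and $f(e^-)=f(e^+)$ for every wire $e$. We then give $e$ this common value, and denote by $\|f\|_\flat$ the least constant such that $|f(u)-f(u')|\leq\|f\|_\flat\dist(u,u')$ for all items $u,u'$ that meet.

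A \emph{flow with defect $\Delta>0$} is a family of weights $\mu(e)\geq0$ on the wires, not all zero, such that
\begin{equation}\label{eq:flow}
\Big|\sum_e\mu(e)\big(h(e^+)-h(e^-)\big)-\big(h(o^+)-h(o^-)\big)\Big|\leq\Delta\|h\|_P
\end{equation}
for every $h:P\to\RR$. Its \emph{mass} is $m=\sum_e\mu(e)|e|$. Given $h$, let $h^\circ$ be obtained by subtracting from $h$ the time coordinate multiplied by $(h(o^+)-h(o^-))/L$. Then $\|h^\circ\|_P\leq2\|h\|_P$. The \emph{energy} of $h$ is the nonnegative quadratic form
$$
\En(h)=\sum_e\mu(e)\,\frac{(h^\circ(e^+)-h^\circ(e^-))^2}{|e|}.
$$

Energy controls oscillation along wires. Consider $J$ chains of consecutive wires, no two sharing a wire. Suppose that each chain has total length at most $\ell$, and that all their wires have weight at least $\mu_0$. By the Cauchy--Schwarz inequality, the oscillation of $h^\circ$ on the points of a chain is, on average over the $J$ chains, at most
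\begin{equation}\label{eq:osc}
\left(\frac{\ell\,\En(h)}{\mu_0J}\right)^{1/2}.
\end{equation}

\subsection{Iterating a pattern}

The next proposition produces functions whose energy is bounded in terms of the defect alone, however long the pattern is.

\begin{proposition}\label{pr:iteration}
Let $P$ be a pattern with a flow of defect $\Delta$. There are a $(d+1,k)$-system $W$, a linear map $U$ from the flat functions on $P$ to $\Lip_0(W)$, and a linear map $E:\Lip_0(W)\to\Lip_0(P)$ such that:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\|Uf\|_W\leq4\|f\|_\flat$ and $EUf=f$ for every flat $f$;
\item $\|Eh\|_P\leq\|h\|_W$ and $\En(Eh)\leq5\Delta\|h\|_W^2$ for every $h\in\Lip_0(W)$;
\item if $k\geq1$ and the set $\pi(P)$ is $\kappa$-sparse, then the system $W$ is $(4\kappa+26)$-sparse.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an integer $\nu\geq m/\Delta$. It will be the number of levels of the construction.

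\medskip
\textbf{Step 1:} subdivision. Cut each wire at its interior integer times. This creates new points and open \emph{unit segments} $\sigma$, with endpoints $\sigma^\pm$, and all of them inherit the label of the wire. Let $\widehat P$ be the set of old and new points.

If $k\geq1$, we also append a suffix to the last word of each new point and unit segment. Choose distinct letters $\langle e\rangle$, one for each wire, different from $0$ and $1$ and not occurring in any label of the pattern. Give the whole wire $e$ the suffix $\langle e\rangle$. Whenever a piece of length at least $2$ has suffix $w$, cut it at its midpoint, rounded down to an integer time. The cutting point gets the suffix $w$, and the two parts get $w0$ and $w1$.

The label of a unit segment extends those of its endpoints, and (P3) holds for the points of $\widehat P$ and the unit segments. A flat function $f$ extends to them by its values on the wires, and then $|f(x)-f(x')|\leq\|f\|_\flat|\pi(x)-\pi(x')|$ whenever $x,x'\in\widehat P$ meet. If $k\geq1$, we have two more properties:
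\begin{enumerate}[label={\upshape(\roman*)}]
\item The last words of distinct unit segments are incomparable.
\item For every word $\omega$, the positions of the new points $x$ with $a_k(x)\preceq\omega$ form a $6$-sparse set.
\end{enumerate}
Property (i) holds because the first letter of the form $\langle e\rangle$ identifies the wire, and the binary digits after it identify the segment. For the same reason, the points in (ii) are the cutting points of nested pieces $I_0\supset I_1\supset\cdots$ of a single wire. Each cut divides a piece into parts having between $\frac13$ and $\frac23$ of its length. Suppose that the cutting points with indices $i_1<\dots<i_q$, where $q\geq3$, form an $(R,r)$-set. Then $R\geq|I_{i_2}|/3$ and $r\leq|I_{i_{q-1}}|\leq(2/3)^{q-3}|I_{i_2}|$. Hence $q\leq3+\log_{3/2}(3R/r)\leq6\log(2R/r)$, which proves (ii).

\medskip
\textbf{Step 2:} the system $W$ and the map $U$. A \emph{cell of level $j$}, where $0\leq j\leq\nu$, is a sequence $c=\sigma_1\cdots\sigma_j$ of unit segments. Put
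$$
\phi_\sigma(\xi)=\pi(\sigma^-)+\xi/L,\qquad \phi_c=\phi_{\sigma_1}\circ\dots\circ\phi_{\sigma_j},\qquad a(c)=a(\sigma_1)\cdots a(\sigma_j).
$$
The points of $W$ are the two pairs $(\varnothing,o^\pm)$ and the pairs $(c,x)$, where $c$ has level less than $\nu$ and $x\in\widehat P\setminus\{o^\pm\}$. The point $(c,x)$ has position $\phi_c(\pi(x))$ and label $a(c)a(x)$, and the base point is $(\varnothing,o^-)$. These positions are only rational. At the end we multiply them by a common denominator and rescale $U$ and $E$ accordingly.

By convention, $(c\sigma,o^\pm)$ denotes the point $(c,\sigma^\pm)$. Its position is $\phi_{c\sigma}(\pi(o^\pm))$, and $a(c\sigma)$ extends its label. Consequently $(c,x)$ meets $(c,x')$ whenever $x$ meets $x'$ in $\widehat P$.

Let $f$ be flat, with $\|f\|_\flat\leq1$. For $c=\sigma_1\cdots\sigma_j$ define
$$
Uf(c,x)=\sum_{i=1}^jL^{1-i}f(\sigma_i)+L^{-j}f(x).
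$$
This agrees with the convention above because $f$ is flat. We claim that every $y\in W$ with position $(z,s)$ satisfies
\begin{equation}\label{eq:diamond}
4|z|\leq\tau(s),\qquad|Uf(y)|\leq\tau(s),
\end{equation}
and that $\tau(s)>0$ unless $y=(\varnothing,o^\pm)$. At level $0$, the first inequality follows from (P1) and the concavity of $\tau$. The second holds because $y$ meets both ends and is at distance $\tau(s)$ from one of them.

For the inductive step, let $y=(\sigma c,x)$, and let $y_1=(c,x)$ have position $(z_1,s_1)$. Then
$$
\pi(y)=\pi(\sigma^-)+(z_1,s_1)/L,\qquad Uf(y)=f(\sigma)+Uf(y_1)/L.
$$
The number $\tau(s_1)/L$ is the distance in time from $y$ to the nearer endpoint of $\sigma$. So $\tau(s)\geq\tau(s_*)+\tau(s_1)/L$, where $s_*$ is the time of the endpoint of $\sigma$ at which $\tau$ is smaller. The claim for $y$ follows by adding the inequalities for that endpoint and for $y_1$.

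Now let $y\neq y'$ be points of $W$ that meet. Deleting a common first segment from their cells gives two points that meet, and multiplies both their distance and the difference of the values of $Uf$ by $L$. So we may assume that there is no such segment. If $y=(\varnothing,x)$, associate with $y$ the item $x$ and put $t=0$. If the cell of $y$ begins with $\sigma$, associate with $y$ the item $\sigma$, let $x$ be an endpoint of $\sigma$ nearest to $y$ in time, and let $t\in(0,\frac12]$ be the difference of their times. By \eqref{eq:diamond}, in both cases
$$
|\pi(y)-\pi(x)|=t,\qquad|Uf(y)-f(x)|\leq t,
$$
and the transversal parts of $y$ and $x$ differ by at most $t/4$. Define $x'$ and $t'$ from $y'$ in the same way.

The two associated items are distinct and meet, so they are disjoint. If their transversal parts are different, then $|\pi(y)-\pi(y')|\geq\frac34$. If they are equal, then the times of $y$ and $y'$ differ by at least $t+t'$. In either case $\pi(y)\neq\pi(y')$, which shows that $W$ is a system, and $t+t'\leq\frac43|\pi(y)-\pi(y')|$. Since $x$ meets $x'$,
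$$
|Uf(y)-Uf(y')|\leq t+t'+|\pi(x)-\pi(x')|\leq2(t+t')+|\pi(y)-\pi(y')|\leq4|\pi(y)-\pi(y')|.
$$

\medskip
\textbf{Step 3:} the map $E$. Let $h\in\Lip_0(W)$ with $\|h\|_W\leq1$. For a cell $c$ of level $j<\nu$, put
$$
h_c(x)=L^j\big(h(c,x)-h(c,o^-)\big),\qquad x\in\widehat P.
$$
Then $h_c$ is $1$-Lipschitz on pairs that meet. Define the slopes $g(c)=h_c(o^+)/L$ and $g(c\sigma)=h_c(\sigma^+)-h_c(\sigma^-)$. The two formulas agree when both apply, and all slopes lie in $[-1,1]$.

Choose $\sigma_1,\ldots,\sigma_\nu$ independently at random, giving each unit segment of the wire $e$ probability $\mu(e)/m$. Put $c_j=\sigma_1\cdots\sigma_j$ and $g_j=g(c_j)$, and define $Eh$ on $P$ by
$$
Eh=\frac1\nu\sum_{j=0}^{\nu-1}\EE\,h_{c_j}.
$$
Clearly $\|Eh\|_P\leq1$. Also $(Uf)_c=f$ for every $c$, so $EUf=f$.

Applying \eqref{eq:flow} to $h_{c_j}$ and to the time coordinate, we get
$$
\big|m\,\EE[g_{j+1}\mid c_j]-Lg_j\big|\leq\Delta,\qquad|m-L|\leq\Delta.
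$$
Hence $|\EE[g_{j+1}\mid c_j]-g_j|\leq2\Delta/m$, and
$$
\EE(g_{j+1}-g_j)^2=\EE g_{j+1}^2-\EE g_j^2-2\,\EE\big[g_j(g_{j+1}-g_j)\big]\leq\EE g_{j+1}^2-\EE g_j^2+\frac{4\Delta}{m}.
$$
The Cauchy--Schwarz inequality on each wire gives $\En(h_{c_j})\leq m\,\EE[(g_{j+1}-g_j)^2\mid c_j]$. Since $\En$ is convex,
$$
\En(Eh)\leq\frac m\nu\sum_{j=0}^{\nu-1}\EE(g_{j+1}-g_j)^2\leq\frac m\nu+4\Delta\leq5\Delta.
$$
This completes the proof of (a) and (b).

\medskip
\textbf{Step 4:} sparseness. Fix a word $\omega$. By (i), each level $j$ has at most one cell $c$ with $a_k(c)\preceq\omega$, and each of these cells extends the previous one. Let $A_j$ be the part of the sheet $S_\omega$ of $W$ that comes from the cell of level $j$. By (ii), $A_j$ is $(\kappa+6)$-sparse. Moreover $\bigcup_{i\leq j}A_i\subset L^{-j}\ZZ^{d+1}$, and $\bigcup_{i\geq j}A_i$ has diameter at most $L^{1-j}$ by \eqref{eq:diamond}.

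Let $B\subset S_\omega$ be an $(R,r)$-set. The levels with $L^{-j}>R$ contribute at most one point of $B$ in total, and so do the levels with $L^{1-j}<r$. There are at most $2+\log(R/r)/\log L$ other levels. For each of them, $B\cap A_j$ is both an $(R,r)$-set and an $(L^{1-j},L^{-j})$-set, so it has at most $(\kappa+6)\min\{\log(2R/r),\log(2L)\}$ points. Therefore
$$
\#B\leq2+(\kappa+6)\left(2\log\frac{2R}r+\frac{\log(2L)}{\log L}\log\frac Rr\right)\leq(4\kappa+26)\log\frac{2R}r. \qedhere
$$
\end{proof}

\begin{remark}\label{rm:dilation}
Multiplying all positions of $P$ by an integer $b\geq1$ multiplies $L$, $m$ and $\Delta$ by $b$, so the same $\nu$ remains admissible. Apply the construction to the dilated pattern and divide the resulting positions by $b$. Then (a) and (b) still hold for $P$. The wires are now cut into pieces of length $1/b$, and consecutive levels differ in scale by the factor $bL$.
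\end{remark}

\subsection{From labels to coordinates}

We apply Proposition \ref{pr:iteration} to two kinds of pattern. Each of them repeats a basic block so many times that, by \eqref{eq:osc}, the values of $h^\circ$ along the wires barely change within the average block.

\begin{lemma}\label{lm:first}
Let $F$ be a finite metric space with at least two points, whose distances are even integers. Then there is a $34$-sparse $(1,2)$-system $W$ such that $\Lip_0(F)\compl_{12}\Lip_0(W)$.
\end{lemma}

\begin{proof}
Let $D=\diam F$, let $v_0$ be the base point of $F$, and regard the points of $F$ as letters. A \emph{round} is a set of integer times that consists of a starting time followed by one triple
$$
s-\tfrac12d(v,w),\qquad s,\qquad s+\tfrac12d(v,w)
$$
for each ordered pair $(v,w)$ of distinct points of $F$. Each of these pieces is $2$-sparse. We separate them by gaps of length at least $D$, so large that the round is $2$-sparse (Lemma \ref{lm:far}). Let $\ell$ be the diameter of the round and put $T=10D\ell\,\#F$. Now lay out the set $\{0,D\}$, then $T$ translates of the round, and finally a set $\{L-D,L\}$. Again the gaps have length at least $D$ and are so large that the union is $2$-sparse.

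The pattern $P\subset\ZZ$ has its ends at $0$ and $L$, and the following further items.
\begin{itemize}
\item For each $v\in F$, points $(v,s)$ with position $s$ and label $(v,\varnothing)$. Here $s$ runs over $D$, $L-D$, all starting times, the first time of each triple of a pair $(v,w)$, and the last time of each triple of a pair $(w,v)$.
\item For each $v\in F$, wires with label $(v,0)$ joining consecutive points $(v,s)$.
\item A point with label $(\varnothing,1)$ at the middle time of each triple.
\end{itemize}
Items that belong to different $v$ do not meet, and middle points do not meet wires. Thus (P1)--(P3) hold. The weights $\mu(e)=1/\#F$ form a flow with defect $2D$. Let $W$, $U$, $E$ be given by Proposition \ref{pr:iteration}. Then $W$ is $34$-sparse.

For $f\in\Lip_0(F)$, let $\tilde f$ be the flat function equal to $f(v)$ at the points $(v,s)$, and to $\frac12(f(v)+f(w))$ at the middle point of each triple of $(v,w)$. Two items that meet and have different values are either at distance at least $D$, or are the middle point and an outer point of one triple. All values lie in the convex hull of $f(F)$. Hence $\|\tilde f\|_\flat\leq\|f\|_L$.

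For $h\in\Lip_0(P)$, let $Qh(v)$ be the mean of $h(v,s)-h(v_0,s)$ over the $T$ starting times $s$. Then $Q\tilde f=f$. Suppose that $\|h\|_P\leq1$ and $\En(h)\leq10D$. By \eqref{eq:osc} and the choice of $T$, the oscillation of $h^\circ(v,\cdot)$ in a round is at most $1$ on average. The values of $h^\circ$ at the two outer points of a triple of $(v,w)$ differ by at most $2d(v,w)$, because both meet the middle point. Since $h(v,s)-h(w,s)=h^\circ(v,s)-h^\circ(w,s)$, we get
$$
|Qh(v)-Qh(w)|\leq2d(v,w)+2\leq3d(v,w).
$$
So $QE$ has norm at most $3$. It is a left inverse of $f\mapsto U\tilde f$, which has norm at most $4$.
\end{proof}

\begin{lemma}\label{lm:next}
Let $V$ be a $\kappa$-sparse $(d,k)$-system with $k\geq1$. Then there is a $(d+1,k-1)$-system $W$ such that $\Lip_0(V)\compl_8\Lip_0(W)$. If $k\geq2$, then $W$ is $(4\kappa+26)$-sparse. If $k=1$, then $W$ is a $20\kappa$-thin subset of $\ZZ^{d+1}$.
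\end{lemma}

\begin{proof}
Put $\delta=\max_p|\pi(p)|\geq1$. The prefixes of the words $a_k(p)$ form a finite tree, rooted at $\varnothing$.

\medskip
\textbf{Step 1:} the pattern. A \emph{slot} is an integer time $s$ together with a \emph{type} $\alpha$ in this tree. Its \emph{trace} is the $\kappa$-sparse set $S_\alpha\times\{s\}$. Working from the leaves towards the root, we define two finite sets of slots for each $\alpha$, up to translation.
\begin{itemize}
\item An \emph{$\alpha$-round} consists of a slot of type $\alpha$, followed by one $\beta$-run for each child $\beta$ of $\alpha$. Let $\ell_\alpha$ be the diameter of its set of times.
\item An \emph{$\alpha$-run} consists of $T_\alpha=1+40\delta\ell_\alpha\,\#V$ translates of the $\alpha$-round, one after another.
\end{itemize}
In both cases we separate the pieces by gaps of length at least $4\delta$, so large that the union of the traces is $\kappa$-sparse (Lemma \ref{lm:far}). Take a single $\varnothing$-run, and add the ends $(0,0)$ before it and $(0,L)$ after it, with gaps chosen in the same way. Let $n_\alpha$ be the resulting number of $\alpha$-runs.

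For each $p\in V$, the pattern $P$ has a point $(p,s)$, with position $(\pi(p),s)$, for every slot $s$ in an $a_k(p)$-run. These are the slots whose type extends $a_k(p)$. Wires join the points $(p,s)$ at consecutive slots of the same $a_k(p)$-run. Two more wires join the ends to the first and the last point $(o,s)$. We count these two wires and the ends as items of $o$. All items of $p$ have the label $a(p)$ with its last word deleted.

Conditions (P1) and (P2) are clear, and $\pi(P)$ is $\kappa$-sparse. Suppose that an item of $p$ meets an item of $q\neq p$. If $a_k(p)$ and $a_k(q)$ are comparable, then $p$ meets $q$ in $V$, and the items are at distance at least $|\pi(p)-\pi(q)|\geq1$. If not, the items lie in runs separated by a gap of length at least $4\delta$. This proves (P3). It also shows that, for $f\in\Lip_0(V)$, the flat function $\tilde f(p,s)=f(p)$ satisfies $\|\tilde f\|_\flat\leq\|f\|_V$, since $|f|\leq\delta\|f\|_V$.

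To define a flow, choose $p\in V$ uniformly at random, and then one of the $a_k(p)$-runs uniformly at random. Travel from $o^-$ to $o^+$ along the wires of $p$ during that run, and along the wires of $o$ at all other times. This involves two jumps of length at most $\delta$, between points that meet. Let $\mu(e)$ be the probability that the wire $e$ is used. Then $\mu$ is a flow with defect $2\delta$. If $a_k(p)=\alpha$, all wires of $p$ and of $o$ have weight at least $1/(n_\alpha\#V)$.

\medskip
\textbf{Step 2:} complementation. For $h\in\Lip_0(P)$, let $Qh(p)$ be the mean of
$$
\psi_p(s)=h(p,s)-h(o,s)=h^\circ(p,s)-h^\circ(o,s)
$$
over all slots $s$ of type $a_k(p)$. Then $Q\tilde f=f$.

Suppose that $\|h\|_P\leq1$ and $\En(h)\leq10\delta$. Let $p\neq q$ meet in $V$, say with $\alpha=a_k(p)\preceq\beta=a_k(q)$. There are $n_\alpha T_\alpha$ rounds of type $\alpha$. By \eqref{eq:osc}, the oscillation of each of $h^\circ(p,\cdot)$ and $h^\circ(o,\cdot)$ in such a round is on average at most
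$$
\left(\frac{10\delta\ell_\alpha\,\#V}{T_\alpha}\right)^{1/2}\leq\frac12.
$$
Each $\alpha$-round has exactly one slot of type $\alpha$, and the slots of type $\beta$ are distributed equally among the $\alpha$-rounds. So the mean of $\psi_p$ over the slots of type $\beta$ is within $1$ of $Qh(p)$. It is also within $|\pi(p)-\pi(q)|$ of $Qh(q)$, because $(p,s)$ meets $(q,s)$. Hence
$$
|Qh(p)-Qh(q)|\leq1+|\pi(p)-\pi(q)|\leq2|\pi(p)-\pi(q)|.
$$
Let $W$, $U$, $E$ be given by Proposition \ref{pr:iteration}. Then $QE$ has norm at most $2$ and is a left inverse of $f\mapsto U\tilde f$. This proves the complementation, and the case $k\geq2$ follows from Proposition \ref{pr:iteration}(c).

\medskip
\textbf{Step 3:} thinness when $k=1$. Here we use Remark \ref{rm:dilation}, with $b$ so large that $\log b\geq(\#V)^\nu$. Put $\Lambda=bL$, and note that $\Lambda\geq8\delta b$.

For $s\in\RR$ and $j\geq0$, call $\Lambda^js\bmod L\in[0,L)$ the \emph{local time} of $s$ at level $j$. Let $\Sigma_j(s)$ be the sheet $S_\alpha$, where $\alpha$ is the type of the last slot at or before that local time. If there is no such slot, let $\Sigma_j(s)=\{0\}$. Wires only join consecutive slots or lie on the time axis, and every sheet contains $0$. Therefore every point $(z,s)$ of $W$ has an expansion
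$$
z=\sum_{j\geq0}\Lambda^{-j}z_j,\qquad z_j\in\Sigma_j(s),\qquad z_j=0\text{ for }j\geq\nu.
$$
In particular, $z$ takes at most $(\#V)^\nu$ values.

Let $B\subset W$ be an $(R,r)$-set, and let $J\geq0$ be the least integer with $8\delta\Lambda^{-J}\leq r$. If $J\geq1$, the functions $\Sigma_0,\ldots,\Sigma_{J-1}$ can only change when the local time at level $J-1$ is $0$ or a slot. Such times are at least $4\delta\Lambda^{1-J}>r/2$ apart. So, for any value of $J$, we can partition $\RR$ into half-open intervals, with lengths in $[r/2,r]$, on each of which all $\Sigma_j$ with $j<J$ are constant. The times of the points of $B$ lie in at most $2R/r+2\leq4R/r$ of these intervals.

Fix one interval, and consider the points of $B$ with time in it. Their transversal parts are at least $r$ apart. Deleting the terms with $j\geq J$ from an expansion changes it by at most $r/4$. So the truncated expansions form a $(2R,r/2)$-set $B'$ with the same number of points. If two of them first differ at level $j$, where their digits are $z_j\neq z_j'$, then their distance is within a factor $2$ of $\Lambda^{-j}|z_j-z_j'|$, because $\Lambda\geq8\delta$. There are two cases.
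\begin{itemize}
\item All pairs in $B'$ first differ at the same level $j$. Then their digits at that level form a $(4R\Lambda^j,r\Lambda^j/4)$-set in a single sheet, so $\#B'\leq\kappa\log(32R/r)$.
\item One pair first differs at level $j$, and another at level $j'>j$. Then $2R\geq\Lambda^{-j}/2$ and $r/2\leq4\delta\Lambda^{-j'}$, so $R/r\geq\Lambda/(32\delta)\geq b/4$. Thus $\#B'\leq(\#V)^\nu\leq\log b\leq\log(4R/r)$.
\end{itemize}
In both cases $\#B'\leq5\kappa\log(2R/r)$. Summing over the intervals gives $\#B\leq20\kappa(R/r)\log(2R/r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:finite}]
We may assume that $F$ has at least two points. For large $\lambda$, the metric $2\lceil\lambda d\rceil$ takes even integer values and is equivalent to $d$ with distortion at most $2$. Apply Lemma \ref{lm:first} to it, and then Lemma \ref{lm:next} twice. We obtain a $34$-sparse $(1,2)$-system, then a $162$-sparse $(2,1)$-system, and finally a $3240$-thin set $N\subset\ZZ^3$. The complementation constant is at most $2\cdot12\cdot8\cdot8$.
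\end{proof}

\section{Proof of the main results}
\label{sec:main}

Let $G_1,G_2,\ldots$ list the finite pointed metric spaces with integer distances, each one appearing infinitely often, and put
$$
Z=\Big(\bigoplus_j\Lip_0(G_j)\Big)_\infty,\qquad Z_*=\Big(\bigoplus_j\F(G_j)\Big)_1.
$$
These spaces are isometric to their countable $\ell_\infty$-sum and $\ell_1$-sum, respectively. The next lemma is a direct consequence of known results.

\begin{lemma}\label{lm:upper}
If $M$ is a separable metric space, then $\Lip_0(M)\compl Z$. If the annuli $\{x:2^{j-1}\leq d(x,0)\leq2^{j+1}\}$, $j\in\ZZ$, are all finite, then also $\F(M)\compl Z_*$.
\end{lemma}

\begin{proof}
Every finite metric space is equivalent to some $G_j$ with distortion at most $2$. Choose increasing finite sets $M_j\subset M$ with dense union. Then $\Lip_0(M)\compl(\bigoplus_j\Lip_0(M_j))_\infty$ by \cite[Lemma 1.3]{CCD} (see also \cite[Lemma 3.4]{Aliaga}), which gives the first statement. The second follows from Kalton's decomposition \cite{Kalton}, in the form recalled in \cite[Appendix]{Aliaga}: $\F(M)$ is isomorphic to a complemented subspace of the $\ell_1$-sum of the free spaces over these annuli, each with the base point adjoined.
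\end{proof}

We now define the set $K$. Let $F_i$ be obtained by gluing $G_1,\ldots,G_i$ at their base points, so that $\Lip_0(F_i)$ is the $\ell_\infty$-sum of their Lipschitz spaces. Apply Proposition \ref{pr:finite} to $F_i$. After rescaling and translating, we get a finite $\kappa$-thin set $N_i$ with at least two points, contained in the ball of radius $4^{-i}/2i$ around $(\frac32 4^{-i},0,0)$, such that
\begin{equation}\label{eq:Ni}
\Lip_0(G_j)\compl_C\Lip_0(N_i)\qquad\text{for all }j\leq i.
\end{equation}
The set $K=\{0\}\cup\bigcup_iN_i$ is countable and compact, and it is thin by Lemma \ref{lm:annuli}.

\begin{lemma}\label{lm:lower}
If a metric space $M$ finitely contains $K$, then $Z_*\compl\F(M)$, and hence $Z\compl\Lip_0(M)$.
\end{lemma}

\begin{proof}
Let $D$ bound the distortion. For a finite set $A\subset M$, fix a point $x_A\in A$ and let $\widehat A$ be the open ball with center $x_A$ and radius $2\diam A$. We first find sets $A_1,A_2,\ldots\subset M$ such that the balls $\widehat{A}_j$ are pairwise disjoint and $A_j$ is a copy, with distortion at most $D$, of some $N_i$ with $i\geq j$.

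Embed $N_i\cup N_{i+1}\cup N_{3i}\cup N_{3i+1}$ into $M$, multiplying distances by factors between $\theta$ and $D\theta$. Either $\theta4^{-i}\geq4^i$ or $\theta4^{-3i}\leq4^{-i}$. We keep the first two sets in the former case, and the last two in the latter. Along a subsequence, this yields indices $i_l\to\infty$, copies $A_l'$ and $A_l''$ of $N_{i_l}$ and $N_{i_l+1}$, and scales $\rho_l$ that tend either to $0$ or to $\infty$, such that
$$
\diam A_l',\ \diam A_l''\leq D\rho_l/i_l,\qquad\dist(A_l',A_l'')\geq\rho_l/2,\qquad\diam(A_l'\cup A_l'')\leq2D\rho_l.
$$
After discarding finitely many $l$, the two balls $\widehat{A}_l'$ and $\widehat{A}_l''$ are at distance at least $\rho_l/4$, and their union has diameter at most $3D\rho_l$. Any set of diameter less than $\rho_l/4$ misses one of them.

If $\rho_l\to\infty$, we choose the sets $A_j$ one at a time. The balls already chosen form a bounded set, which misses one ball of every sufficiently late pair. If $\rho_l\to0$, consider the first pair. One of its two balls misses both balls of infinitely many later pairs. We keep that ball, restrict attention to those pairs, and repeat. In both cases, a subsequence of the chosen sets is as required.

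By a theorem of Lee and Naor \cite{LeeNaor}, a Lipschitz map from a doubling space $A$ into a Banach space extends to any metric space containing $A$, and its Lipschitz constant increases by a factor that depends only on the doubling constant of $A$. We apply this to the canonical maps $A_j\to\F(A_j)$, with base points $x_{A_j}$. We obtain linear extension operators from $\Lip_0(A_j)$ to the Lipschitz functions on $M$, with norms bounded by some $C'$ independent of $j$. Multiply each extension by a $(1/\diam A_j)$-Lipschitz function with values in $[0,1]$ that equals $1$ on $A_j$ and vanishes outside $\widehat{A}_j$. This gives extension operators $H_j$ of norm at most $3C'$, whose values vanish outside $\widehat{A}_j$.

Since the balls are disjoint, the map $(f_j)\mapsto\sum_jH_jf_j$, corrected by a constant so as to vanish at the base point, is an operator from $(\bigoplus_j\Lip_0(A_j))_\infty$ to $\Lip_0(M)$ of norm at most $6C'$. The map $h\mapsto(h|_{A_j}-h(x_{A_j}))_j$ is a left inverse of it. Both maps are pointwise continuous on bounded sets, so they are adjoint operators. Thus $(\bigoplus_j\F(A_j))_1\compl\F(M)$. Finally, $\F(G_j)\compl_{CD}\F(A_j)$ by \eqref{eq:Ni} and finite-dimensional duality.
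\end{proof}

\begin{theorem}\label{th:criterion}
There is a countable, compact, thin set $K\subset\RR^3$ with the following property. If a separable metric space $M$ finitely contains $K$, then, for every $n\geq 3$, $\Lip_0(M)$ is isomorphic to $\Lip_0(\RR^n)$ and $\F(M)$ contains a complemented copy of $\F(\ZZ^n)$. Moreover, $\F(K)$ is isomorphic to $\F(\ZZ^n)$.
\end{theorem}

\begin{proof}
Lemmas \ref{lm:upper} and \ref{lm:lower} and Pe\l czy\'nski's method give $\Lip_0(M)\sim Z$ for every such $M$, and in particular for $M=\RR^n$. Both $K$ and $\ZZ^n$ finitely contain $K$ and have finite annuli around $0$. So the same argument gives $\F(K)\sim Z_*\sim\F(\ZZ^n)$. The remaining assertion is Lemma \ref{lm:lower}.
\end{proof}

To pass to non-porous sets, we use \cite[Proposition 2.6]{Aliaga}. If $M$ is a non-porous subset of a Banach space $X$, it provides pairwise disjoint closed balls $B(p_i,r_i)$, a point $x_0\in X$ and numbers $\lambda>0$ and $\varepsilon_i\to0$ with two properties:
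\begin{itemize}
\item $M\cap B(p_i,r_i)$ is $\varepsilon_ir_i$-dense in $B(p_i,r_i)$ for all large $i$;
\item $\|x-y\|\geq\lambda(\|x-x_0\|+\|y-x_0\|)$ whenever $x$ and $y$ lie in different balls.
\end{itemize}
Let $A\subset X$ be finite. Place a copy of $A$ inside $B(p_i,r_i/4)$, at a scale proportional to $r_i$, and move each of its points to a nearby point of $M$. This shows that
\begin{equation}\label{eq:copy}
A\text{ embeds into }M\cap B(p_i,r_i/3)\text{ with distortion at most $2$ for all large }i.
\end{equation}

\begin{theorem}\label{th:main}
Let $n\geq 3$ and let $M\subset\RR^n$ be non-porous. Then $M$ has a countable thin subset $N$ such that $\Lip_0(M')$ is isomorphic to $\Lip_0(\RR^n)$ whenever $N\subset M'\subset\RR^n$. No set of Assouad dimension less than $1$ has a Lipschitz space isomorphic to $\Lip_0(\RR^n)$.
\end{theorem}

\begin{proof}
Take balls as above, and discard the one that contains $x_0$, if there is one. Put $\rho_i=\frac23|p_i-x_0|$. Since $r_i<|p_i-x_0|$, the ball $B(p_i,r_i/3)$ lies in $\{x:\rho_i\leq|x-x_0|\leq2\rho_i\}$. By the separation property, every compact subset of $\RR^n\setminus\{x_0\}$ contains only finitely many centers. So, passing to a subsequence, we may assume that any two of the numbers $\rho_i$ differ by a factor of at least $4$.

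By \eqref{eq:copy}, we can choose for each $j$ a copy of $\{0\}\cup N_1\cup\dots\cup N_j$, with distortion at most $2$, inside some $M\cap B(p_i,r_i/3)$, using a different $i$ for each $j$. These copies are thin with a common constant, so their union $N$ is thin by Lemma \ref{lm:annuli}. Every $M'\supset N$ finitely contains $K$, and Theorem \ref{th:criterion} applies.

The last assertion follows from Proposition \ref{pr:lower}, because $\Lip_0(\RR^n)$ is not isomorphic to $\ell_\infty$ for $n\geq2$ \cite{NS,CDW}.
\end{proof}

It follows that $K$ and $N$ have Assouad dimension exactly $1$. Since no ambient space appears in Theorem \ref{th:criterion}, it also answers \cite[Question 2]{Aliaga} in the separable case.

\begin{corollary}
If $M$ is a non-porous subset of a separable Banach space $X$, then $\Lip_0(M)$ is isomorphic to $\Lip_0(X)$.
\end{corollary}

\begin{proof}
For $\dim X\leq2$ this is \cite[Theorem 3.7]{Aliaga}. Otherwise $X$ contains a bi-Lipschitz copy of $K$, so $M$ finitely contains $K$ by \eqref{eq:copy}. Apply Theorem \ref{th:criterion} to both $M$ and $X$.
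\end{proof}

\section{Questions and discussion}
\label{sec:questions}

Our construction uses three coordinates, one to encode the metric and one for each word of the labels. It therefore gives no information about the plane, and \cite[Question 4]{Aliaga} remains open.

\begin{question}
If $M\subset\RR^2$ and $\Lip_0(M)\sim\Lip_0(\RR^2)$, must $M$ be non-porous?
\end{question}

\noindent We expect that it must, but we have no proof. By Theorem \ref{th:main}, the plane is the only dimension $n\geq2$ in which non-porosity can characterize the isomorphism.

The exponent in Theorem \ref{th:main} is optimal, but we do not know whether the logarithm is needed. It comes from the binary search in Step 1 of Proposition \ref{pr:iteration}.

\begin{question}
Is there a set $M\subset\RR^3$ with $\Lip_0(M)\sim\Lip_0(\RR^3)$ in which all $(R,r)$-sets have $O(R/r)$ points?
\end{question}

Aliaga's theorem also holds in Carnot groups \cite[Theorem 3.10]{Aliaga}. If a Carnot group contains a bi-Lipschitz copy of $\RR^3$, then Theorem \ref{th:criterion} provides a thin subset with the same Lipschitz space as the group. This leaves out the first Heisenberg group $\mathbb{H}$, among others.

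\begin{question}
Is there a thin set $N\subset\mathbb{H}$ such that $\Lip_0(N)\sim\Lip_0(\mathbb{H})$?
\end{question}

\end{document}
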